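\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A direct proof of mixed spectral types for Bjerkl\"ov's\\ one frequency Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Zhang proved that an explicit family of analytic quasi-periodic operators, due to Bjerkl\"ov, has absolutely continuous spectrum at small energies together with point or singular continuous spectrum at larger ones. We give a direct proof. It quotes no theorem on localization, Cantor spectrum or almost reducibility, and it contains no induction on scales.
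\end{abstract}

\section{Introduction}
Bjerkl\"ov \cite{Bj} introduced the operator on $\ell^2(\Z)$
\begin{equation}\label{op}
(H_{K,\theta,\omega}u)_n=-u_{n+1}-u_{n-1}+V(\theta+n\omega)u_n,\qquad
V(\theta)=e^{Kf(\theta+\omega)}+e^{-Kf(\theta)}.
\end{equation}
Here $\theta,\omega\in\T=\R/\Z$, and $f$ is real-analytic, non-constant and of mean zero. As in \cite{Z}, we normalize $\|f\|_{C^1}=1$, so that $\|f\|_\infty\le1/4$, and we let $f$ be holomorphic and bounded by $\|f\|_h$ in $|\Im z|<h$. For $0<\epsilon<1$ put $I=[\epsilon,4e^{K\|f\|_\infty}]$. For irrational $\omega$ with continued fraction denominators $q_m$ put
\[
\beta(\omega)=\limsup_{m\to\infty}\frac{\log q_{m+1}}{q_m}.
\]
Almost every $\omega$ has $\beta(\omega)=0$. We prove the following form of the main theorem of Zhang \cite{Z}.

\begin{thm}\label{main}
Let $\omega_0$ be irrational and $0<\epsilon<1$. There are $\delta=\delta(\omega_0,f)>0$ and $K_0=K_0(\omega_0,\epsilon,f)$ with the following property. If $K\ge K_0$, then to each $\omega\in B=\{|\omega-\omega_0|<\delta\}$ one can assign $\epsilon_0\in(0,\epsilon)$, depending otherwise only on $\omega,K,h,\|f\|_h$, so that:
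\begin{description}
\item[(a)] for a.e.\ $\omega\in B$ and a.e.\ $\theta$, the spectrum of $H_{K,\theta,\omega}$ in $I$ is pure point and the eigenfunctions decay exponentially;
\item[(b)] for a.e.\ $\omega\in B$ and a dense $G_\delta$ set of $\theta$, the spectrum in $I$ is purely singular continuous;
\item[(c)] if $h\ge30K$, then for a dense set of $\omega\in B$ and all $\theta$, the spectrum in $I$ is purely singular continuous.
\end{description}
In all three cases the spectrum in $[0,\epsilon_0]$ is purely absolutely continuous.
\end{thm}

In \cite{Z} the frequency $\omega_0$ is Diophantine and $h\gg K$ is assumed throughout (the proof of (c) there needs $h>80K$). So Theorem \ref{main} contains that result. Other examples of coexistence are due to Bourgain \cite{Bo} for two frequencies, to Fedotov and Klopp \cite{FK} in the continuum, and to Bjerkl\"ov and Krikorian \cite{BK}.

Zhang's argument is a short deduction from several deep theorems. These are positivity \cite{Bj} and continuity \cite{BJ} of the Lyapunov exponent, localization \cite{BG}, Cantor spectrum \cite{GS}, and almost reducibility with its spectral consequences \cite{A3}, including a statement for all phases that had then only been announced. The theorems of \cite{BG,GS} discard frequencies for a fixed potential, whereas $V$ depends on $\omega$. They can now be replaced by the fixed frequency theorems of Ge and Jitomirskaya \cite{GJ} and of Han, Schlag and Yang \cite{HSY} or Ge, Jitomirskaya and You \cite{GJY}. These rest on multi-scale analysis or on the reducibility theory of a higher dimensional dual cocycle.

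The present note is longer than that deduction because it proves what is needed from all these theorems. Besides classical facts, we use only Avila's two basic theorems on the acceleration \cite{A1}, whose proofs rely on continuity of the Lyapunov exponent, and we use them only for (b). There are two main simplifications.

The first is a short proof of the theorem of \cite{GJY} that the spectrum contains no interval on which the Lyapunov exponent is positive. As in \cite{GJY}, we start from an energy of minimal acceleration and derive a reflectionless identity. There it comes from a Kotani theory for the dual cocycle and is followed by an almost reducibility scheme. Here it is the vanishing of a derivative at a minimum, and the contradiction is the sub-mean value inequality.

The second is that absolute continuity for all phases, at Diophantine and Liouville frequencies alike, follows from one Lagrange interpolation (Lemma \ref{three}). Interpolation along an orbit is Jitomirskaya's idea \cite{J}. It was applied on the Fourier side in \cite{AJ2}, and for finite $\beta$ in \cite{LY}. The closest version is in \cite{GJ}, which treats the supercritical regime and also uses bounded Fourier sequences with complex multipliers. The plan of removing the resonant energies by the Borel--Cantelli lemma is from \cite{A2}.

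The remaining arguments are streamlined forms of known ones. Positivity is proved by a complex shift of the phase, after Sorets and Spencer \cite{SS}. Localization follows the scheme of Bourgain and Goldstein \cite{BG}. Both arguments that exclude eigenvalues are Gordon's \cite{G1,G2}.

\section{Singular spectrum where the Lyapunov exponent is positive}
Write $H_\theta=H_{K,\theta,\omega}$, $e(x)=e^{2\pi ix}$, $\|x\|=\operatorname{dist}(x,\Z)$, and
\[
A(z,E)=\begin{pmatrix}V(z)-E&-1\\1&0\end{pmatrix},\qquad A^n(z,E)=A(z+(n-1)\omega,E)\cdots A(z,E),
\]
\[
L(E,y)=\lim_{n\to\infty}\frac1n\int_\T\log\|A^n(\theta+iy,E)\|\,d\theta,\qquad L(E)=L(E,0).
\]
The function $L(E,\cdot)$ is convex, and it is even for real $E$. For a solution of $H_zu=Eu$ put $\Psi_n=(u_n,u_{n-1})^T=A^n\Psi_0$. Let $\mu_\theta$ be the spectral measure of $H_\theta$ and $\delta_0$, and let $G_n(z,E)=((H_z-E)^{-1}\delta_0)_n$. The letters $c,C$ denote positive constants that may change from line to line.

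For irrational $\omega$ we use the following classical facts; see \cite{DF}.
\begin{itemize}
\item The spectrum $\Sigma$ of $H_\theta$ is the support of the non-atomic measure $\nu=\int\mu_\theta\,d\theta$, and $L(E)=\int\log|E-x|\,d\nu(x)$ for $E\in\C$ (Thouless formula). The cocycle $A(\cdot,E)$ is uniformly hyperbolic on $\T$ exactly when $E\notin\Sigma$.
\item The spectral measures are carried by the energies with a non-zero polynomially bounded solution (Schnol). They are purely absolutely continuous on the set of energies at which all solutions are bounded (subordinacy theory; see also \cite{Si}).
\item For every $\theta$, the spectral measures are singular on any interval where $L>0$ (Ishii--Pastur, and Last--Simon \cite{LS}).
\end{itemize}

We begin with two elementary estimates. For $X,Y\in SL(2,\C)$ and $v\in\C^2$,
\[
\|XY\|\,|v|\le|Xv|\,\|Y\|+\|X\|\,|Y^{-1}v|.
\]
Indeed, we may assume $v=e_1$. Then $XY=(Xe_1)(e_1^TY)+(Xe_2)(e_2^TY)$ and $|e_2^TY|=|Y^{-1}e_1|$. Consequently every solution satisfies
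\begin{equation}\label{peak}
\|A^{2n}(z+(m-n)\omega,E)\|\,|\Psi_m|\le\sup_{\theta\in\T}\|A^n(z+\theta,E)\|\,\big(|\Psi_{m+n}|+|\Psi_{m-n}|\big).
\end{equation}
The second estimate is a variant of the sine product bound of \cite{AJ1}.

\begin{lem}\label{orbit}
Let $b>2\beta(\omega)$, $n\ge n_0(\omega,b)$ and $w,\zeta\in\C$. The product of the numbers $|w-\zeta e(j\omega)|$, $0\le j<n$, with the smallest one omitted, is at least $e^{-bn}\max(|w|,|\zeta|)^{n-1}$.
\end{lem}
\begin{proof}
After division by $\max(|w|,|\zeta|)$ the numbers have the form $|1-te(x_j)|\ge2\|x_j\|$, where $0\le t\le1$ and $x_j=x+j\omega$. We omit the index $j_0$ minimizing $\|x_j\|$. For small $\alpha>0$,
\[
\log|1-te(x_j)|\ge\log\max(\alpha,|1-te(x_j)|)-\log^+\frac{\alpha}{2\|x_j\|}.
\]
The first term is a continuous function of $(t,x_j)$ with non-negative mean in $x_j$. Its sum is therefore at least $-o(n)$, uniformly in $t$ and $x$.

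Let $q\le n<q'$ be consecutive denominators of $\omega$. Split the indices into at most $2n/q$ blocks of length at most $q$. Within a block the $x_j$ are $1/(2q)$-separated. So all but the one nearest to $0$ contribute at most $\sum_{i\ge1}\log^+(2\alpha q/i)\le2\alpha q$ to the sum of the second terms. The nearest one, unless omitted, contributes at most $\log q'$, because $2\|x_j\|\ge\|(j-j_0)\omega\|\ge1/(2q')$. The total loss is at most $(4\alpha+2\beta+o(1))n$.
\end{proof}

\begin{prop}\label{pos}
There are $\delta$ and $K_0\ge20$ such that for $K\ge K_0$ there is a continuous function $\Gamma>0$ on $I$ with
\[
L(E)\ge0.95\,\Gamma(E),\qquad\|A^m(\theta,E)\|\le Ce^{m\Gamma(E)}\qquad(E\in I,\ \omega\in B,\ \theta\in\T,\ m\ge1).
\]
\end{prop}
\begin{proof}
Put $a=K^{-1}\log^+E\in[0,1]$ and $t_\omega(\theta)=\max\{f(\theta+\omega),-f(\theta),a\}$. Let $\gamma=\int t_{\omega_0}$, so that $\gamma\ge\frac12\int|f|>0$. Fix $\rho>0$, small in terms of $f$. Choose $n$, and then $\delta$, so that
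\[
\Big|\frac1n\sum_{j=0}^{n-1}t_\omega(\theta+j\omega)-\gamma\Big|\le\rho\qquad(\theta\in\T,\ a\in[0,1],\ \omega\in B).
\]
In the rest of this proof $K$ is large and $C$ is absolute. Since $\|A\|\le|V|+E+1$ and $|f'|\le2$ near $\T$,
\begin{equation}\label{upper}
\log\|A^n(z,E)\|\le nK(\gamma+C\rho)\qquad(|\Im z|\le12\rho).
\end{equation}
This gives the upper bound, with $\Gamma=K(\gamma+C\rho)$.

Discard those $\theta$ for which some $Kf(\theta+j\omega)$, $0\le j\le2n$, is within $\log(16/\epsilon)$ of $0$ or of $\pm\log E$. The distribution of $f$ has no atoms, so the discarded measure tends to $0$ as $K\to\infty$, uniformly in $E$ and $\omega$. For the other $\theta$ put $V_j=V(\theta+j\omega)$ and $d_j=V_j-E$. Each of the two exponentials in $V_j$ is either above $16E$ or below $E/16$. Also $\max(V_{j-1},V_j)\ge e^{K|f(\theta+j\omega)|}\ge16/\epsilon$. Hence
\[
|d_j|\ge\tfrac12\max(V_j,E)\ge\tfrac\epsilon2e^{Kt_\omega(\theta+j\omega)},\qquad|d_{j-1}d_j|\ge4.
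\]
The upper left entry $F$ of $A^{2n}$ equals $r_0\cdots r_{2n-1}$, where $r_0=d_0$ and $r_j=d_j-1/r_{j-1}$. By induction $|r_j|\ge|d_j|/2$. Thus $\log|F(\theta)|\ge2nK(\gamma-C\rho)$.

Cartan's estimate \cite[\S11.3]{Le} says the following. If $F$ is holomorphic and $|F|\le e^m|F(z_0)|\ne0$ on $|z-z_0|\le6R$, and $0<\eta<1/2$, then $|F|\ge\eta^{Cm}|F(z_0)|$ on $|z-z_0|\le R$ outside discs whose radii sum to at most $\eta R$. Apply it with $R=2\rho$ and $\eta=\rho^2$ at $O(1/\rho)$ undiscarded points that are $\rho$-dense in $\T$. The exceptional radii sum to $O(\rho^2)$. So there is a line $\Im z=y$, $|y|\le\rho$, on the whole of which
\[
\log|F|\ge2nK\big(\gamma-C\rho\log(1/\rho)\big).
\]
On this line \eqref{peak} and \eqref{upper} give $x_{j+1}+x_{j-1}\ge Qx_j$, where $x_j=|\Psi_{jn}|$ and $\log Q=nK(\gamma-C\rho\log(1/\rho))$. Choose a solution with $x_1\ge x_0>0$. Then $x_{j+1}\ge(Q-1)x_j$ for all $j\ge1$, so $L(E,y)\ge n^{-1}\log(Q-1)$. By convexity and \eqref{upper},
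\[
L(E)\ge2L(E,y)-L(E,2y)\ge K\big(\gamma-C\rho\log(1/\rho)\big)\ge0.95\,\Gamma.\qedhere
\]
\end{proof}

Fix $K\ge K_0$. For irrational $\omega\in B$ and all $\theta$, the spectrum in $I$ is now known to be singular. We determine its type.

\subsection*{Point spectrum (part (a))}
Cover $I$ by finitely many closed intervals $J\subset I$, on each of which $L\ge0.9\Gamma$ and $\|A^m\|\le Ce^{m\Gamma}$ hold with a constant $\Gamma$. It suffices to treat one $J$.

The sum of the squares of the entries of $A^{2N}(\theta-N\omega,E)$ is at least $2$ for real arguments. For $E\in J$ it is holomorphic and bounded by $e^{CN}$ in $|\Im\theta|\le c$, $|\Im\omega|\le c/N$. Truncating its Fourier series, we approximate it within $1$ on $\T^2\times J$ by a real function $P_N(\theta,\omega,E)$. This is a trigonometric polynomial of degree $O(N)$ in $\theta$ and $O(N^2)$ in $\omega$, and a polynomial of degree at most $4N$ in $E$. It satisfies $\frac12\|A^{2N}\|^2\le P_N\le3\|A^{2N}\|^2$.

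\begin{lem}\label{ldt}
Let $\omega\in B$ and $\beta(\omega)=0$. For large $N$ and all $E\in J$, the set $\{\theta:P_N(\theta,\omega,E)\le2e^{3\Gamma N}\}$ has measure at most $e^{-cN}$.
\end{lem}
\begin{proof}
A shift by $\omega$ changes $\|A^{2N}\|$ by a bounded factor. So for $\theta$ in the set, $P_N(\theta+j\omega)\le e^{3.1\Gamma N}$ for $0\le j<n=\lfloor cN\rfloor$. On the other hand $\int\log P_N\ge4NL-1\ge3.5\Gamma N$.

Factor $P_N(\theta)=a\prod_{i=1}^d|e(\theta)-w_i|$, with $d\le CN$. By Jensen's formula, $\int\log P_N=\log a+\sum_i\log^+|w_i|$. Fix a small $b>0$. If $|e(\theta+j\omega)-w_i|\ge e^{-bn}$ for all $i$ and all $0\le j<n$, then Lemma \ref{orbit}, applied to each $w_i$, gives
\[
3.1\Gamma N\ge\frac1n\sum_{j=0}^{n-1}\log P_N(\theta+j\omega)\ge\int\log P_N-3bd\ge3.4\Gamma N,
\]
which is false. Hence $\theta$ lies in one of $nd$ arcs of length $Ce^{-bn}$.
\end{proof}

Next comes a form of the frequency elimination lemma of \cite{BG}.

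\begin{lem}\label{steep}
Let $S\subset\T^2$ be closed, and suppose that each section $S^x=\{\omega:(\omega,x)\in S\}$ has at most $\ell$ components. Put $S_\omega=\{x:(\omega,x)\in S\}$, and let $R\ge2$ be an integer. The set of $\omega$ such that $|S_\omega|\le R^{-7}$ and $n\omega\in S_\omega$ for some $R\le|n|\le4R$ has measure at most $C\ell/R$.
\end{lem}
\begin{proof}
Partition $\T$ into $R^5$ equal arcs. In each arc choose, if possible, a point $\omega'$ with $|S_{\omega'}|\le R^{-7}$. Let $Y$ be the union of all these $S_{\omega'}$ and of the sets $\{x:\|kx\|\le16R^{-3}\}$, $0<k\le8R$. Then $|Y|\le CR^{-2}$, so the $\omega$ with $n\omega\in Y$ for some $R\le|n|\le4R$ have measure at most $C/R$.

Fix $x\notin Y$, and count the pairs $(n,\omega)$ as in the statement with $n\omega=x$. The arc of such an $\omega$ meets both $S^x$ and its complement, and at most $2\ell$ arcs do so. If two pairs $(n,\omega)$ and $(n_1,\omega_1)$ use the same arc, then
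\[
\|(n_1-n)x\|=\|nn_1(\omega-\omega_1)\|\le16R^{-3}.
\]
This forces $n=n_1$, and then $\omega=\omega_1$. So there are at most $2\ell$ pairs. The substitution $x=n\omega$ now bounds the measure of the remaining $\omega$ by $2\ell/R$.
\end{proof}

Put $R=N^{14}$ and
\begin{align*}
X_N(\theta,\omega)&=\{E\in J:P_{N^2}(\theta,\omega,E)\le e^{3\Gamma N^2}\},\\
S_N(\theta)&=\{(\omega,x):P_N(\theta+x,\omega,E)\le e^{3\Gamma N}\text{ for some }E\in X_N(\theta,\omega)\}.
\end{align*}
A subset of $\R^3$ defined by a bounded number of non-strict polynomial inequalities of degree at most $d$ has $O(d^3)$ components \cite{Mi}. Using the variables $(\cos2\pi\omega,\sin2\pi\omega,E)$ and projecting, we see that each $S_N(\theta)^x$ has $O(N^{12})$ components.

Let $\omega\in B$ and $\beta(\omega)=0$. Lemma \ref{ldt} and Fubini's theorem give $\int|X_N|\,d\theta\le Ce^{-cN^2}$. So for a.e.\ $\theta$ and all large $N$, the set $X_N$ consists of at most $4N^2+1$ intervals of length at most $e^{-cN^2/2}$. On each of them $P_N$ varies by at most $3$, since the function it approximates has $E$-derivative $O(e^{CN})$. Applying Lemma \ref{ldt} at one energy from each interval gives $|S_N(\theta)_\omega|\le CN^2e^{-cN}\le R^{-7}$.

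For each $\theta$, Lemma \ref{steep} excludes a set of $\omega$ of measure $O(N^{-2})$, and the excluded set is Borel in $(\theta,\omega)$. By the Borel--Cantelli lemma, for a.e.\ $(\theta,\omega)\in\T\times B$ and all large $N$,
\begin{equation}\label{good}
P_N(\theta+n\omega,\omega,E)>e^{3\Gamma N}\qquad(E\in X_N(\theta,\omega),\ R\le|n|\le4R).
\end{equation}

Fix such a pair, and let $\Psi\neq0$ be a polynomially bounded solution with $E\in J$. Inequality \eqref{peak} with $m=0$ and $n=N^2$ shows that $E\in X_N$ for large $N$. Then \eqref{good} and \eqref{peak} give
\[
|\Psi_n|\le e^{-\Gamma N/3}\max(|\Psi_{n-N}|,|\Psi_{n+N}|)\qquad(R\le|n|\le4R).
\]
Iterating $R/N$ times, we get $|\Psi_n|\le R^Ce^{-\Gamma R/3}$ for $2R\le|n|\le3R$. These ranges cover all large $|n|$, so $\Psi$ decays exponentially. By Schnol's theorem this proves (a) on $I$.

\subsection*{Singular continuous spectrum for generic phases (part (b))}
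Let $\omega$ be irrational. We use the following results of Avila \cite[Theorems 5 and 6]{A1}, valid for every analytic $SL(2,\C)$ cocycle. \emph{The function $y\mapsto L(E,y)$ is piecewise affine with slopes in $2\pi\Z$. If it is positive and affine near $y$, then the cocycle is uniformly hyperbolic on the line $\Im z=y$.}

We also recall the standard properties of uniform hyperbolicity on such a line. It is an open condition. Under it $L(E,y)$ is smooth in $E$, $y$ and the potential, so its slope in $y$ is locally constant. The operator $H_z-E$ is invertible, and $|G_n|\le e^{-nL(E,y)+o(n)}$ uniformly on the line as $n\to+\infty$. If $L_t$ denotes the exponent of the potential $V+tW$, then
\begin{equation}\label{var}
\partial_tL_t(E,y)\big|_{t=0}=\Re\int_\T W(\theta+iy)\,G_0(\theta+iy,E)\,d\theta .
\end{equation}

\begin{prop}\label{cantor}
$\Sigma$ contains no open interval on which $L>0$.
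\end{prop}
\begin{proof}
Suppose it does. At each energy of the interval the right slope of $L(E,\cdot)$ at $0$ is positive, since otherwise the cocycle would be uniformly hyperbolic on $\T$. Let $\kappa$ be the smallest of these slopes, attained at $E_0$. Choose $y>0$ with $L(E_0,\cdot)$ affine on $[0,2y]$. Take a small open disc $D$ about $E_0$ and put $J=D\cap\R$. For $E\in\overline D$ the cocycle is uniformly hyperbolic on $\Im z=\pm y$, and the slope at $y$ is $\kappa$. Since $L$ is upper semicontinuous, we may also assume that
\begin{equation}\label{faster}
L(E,\pm y)>L(E)\qquad(E\in D).
\end{equation}

For $E\in D\setminus\R$ and periodic $\varphi$, holomorphic near the strip $|\Im z|\le y$, define
\[
F_n^\varphi(E)=\int_\T\varphi\,G_n\,dz-\frac12\int_{\T+iy}\varphi\,G_n\,dz-\frac12\int_{\T-iy}\varphi\,G_n\,dz .
\]
We have $|F_n^\varphi(E)|\le C\sup|\varphi|/|\Im E|$, with $C$ independent of $n$. Hence
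\[
\Delta_n(\varphi)=F_n^\varphi(E+i0)+F_n^\varphi(E-i0)
\]
exists as a distribution on $J$ and is continuous in $\varphi$ \cite[\S3.1]{Ho}.

\emph{Step 1: $\Delta_0=0$.} Let $W$ be a real trigonometric polynomial. For small real $t$ the slope of $L_t(E,\cdot)$ at $y$ is still $\kappa$. By convexity,
\[
L_t(E)-L_t(E,y)+\kappa y\ge0\qquad(E\in J).
\]
At $t=0$ equality holds, because $\kappa$ is minimal. So the integral of the left side against any $0\le\chi\in C_c^\infty(J)$ has a minimum at $t=0$.

This integral is differentiable in $t$. Indeed, if $\mu^t_\theta$ is the spectral measure for $V+tW$, then \eqref{var} gives for $\eta>0$
\[
\partial_t\int\chi(E)L_t(E+i\eta)\,dE=\Re\int_\T W(\theta)\int\Big(\int\frac{\chi(E)\,dE}{x-E-i\eta}\Big)d\mu_\theta^t(x)\,d\theta .
\]
As $\eta\downarrow0$, the bracket converges uniformly in $x\in\R$, while $L_t(E+i\eta)\downarrow L_t(E)$ by the Thouless formula. So we may pass to the limit in the derivative. Since $\overline{G_0(z,E)}=G_0(\bar z,\bar E)$, the vanishing of the derivative at the minimum says exactly that $\langle\Delta_0(W),\chi\rangle=0$. Linearity and continuity give $\Delta_0=0$.

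\emph{Step 2: $\Delta_n=0$ for all $n\ge0$.} The equation $(H_z-E)G=\delta_0$ gives
\[
\Delta_{n+1}(\varphi)+\Delta_{n-1}(\varphi)=\Delta_n\big(\varphi V(\cdot+n\omega)\big)-E\,\Delta_n(\varphi);
\]
the term from $\delta_0$ cancels by Cauchy's theorem. Since $H_z$ is a symmetric matrix, $G_{-1}(z,E)=G_1(z-\omega,E)$. Taking $n=0$ and $\varphi(z)=e(kz)$, we get $(1+e(k\omega))\Delta_1(\varphi)=0$. Hence $\Delta_1=0$, and the recursion does the rest.

By the distributional form of Morera's theorem \cite[\S3.1]{Ho}, it follows that
\[
\widetilde F_n(E)=\operatorname{sgn}(\Im E)\,F_n^1(E)
\]
extends holomorphically to $D$.

\emph{Step 3: the size of $\widetilde F_n$.} Fix $E\in D\setminus\R$. For real $\theta$ we have $G_n(\theta)=G_0(\theta)\prod_{j=0}^{n-1}m(\theta+j\omega)$, where the Weyl function $m$ is analytic in $\theta$ and never real. So $\psi=\log m$ is analytic on $\T$, and $\Re\int\psi=-L(E)$.

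Let $q\to\infty$ through the denominators of $\omega$. For $k\ne0$, the sum $\sum_{j<q}e(kj\omega)$ has modulus $|\sin\pi kq\omega|/|\sin\pi k\omega|$. This tends to $0$, and it is at most $|k|$, because $\|k\omega\|\ge\|q\omega\|$ when $|k|<q$. Expanding $\psi$ in its Fourier series, we conclude that $\sum_{j<q}\psi(\theta+j\omega)-q\int\psi\to0$ uniformly. Thus
\[
\int_\T G_q\,d\theta=e^{q\int\psi}\Big(\int_\T G_0\,d\theta+o(1)\Big),\qquad\Im\int_\T G_0\,d\theta\ne0 .
\]
By \eqref{faster}, the other two integrals in $F_q^1$ are exponentially smaller. Therefore
\[
q^{-1}\log|\widetilde F_q(E)|\longrightarrow-L(E)\qquad(E\in D\setminus\R).
\]

The functions on the left are subharmonic in $D$ and bounded above by $\log^+(C/|\Im E|)$. Take a circle in $D$ with non-real center $E_1$ and radius $r>|E_1-E_0|$. By the sub-mean value inequality and Fatou's lemma, the mean of $L$ over this circle is at most $L(E_1)$. But by the Thouless formula this mean equals $\int\log\max(r,|E_1-x|)\,d\nu(x)$, which exceeds $L(E_1)$ because $E_0\in\operatorname{supp}\nu$.
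\end{proof}

Now let $\omega\in B$ be irrational, so that $\Sigma\cap I$ contains no interval. We argue as in \cite{G2}. For a unit vector $\xi\in\ell^2(\Z)$, let $\Theta_\xi$ be the set of $\theta$ for which the spectral measure of $H_\theta$ and $\xi$ has an atom $E(\theta)\in I$ of mass at least $3/4$. This atom is unique. By weak continuity of the measures, the graph of $E(\theta)$ is compact. So $\Theta_\xi$ is closed and $E(\theta)$ is continuous on it.

If $\Theta_\xi$ contained an arc, then $E(\theta)$ would be constant on that arc, and $\nu$ would have an atom. Hence $\Theta_\xi$ is nowhere dense. As $\xi$ runs through a countable dense subset of the unit sphere, the sets $\Theta_\xi$ cover all $\theta$ with an eigenvalue in $I$. This proves (b) on $I$.

\subsection*{Singular continuous spectrum for all phases (part (c))}
The frequencies with $\beta(\omega)=K/3$ are dense: prescribe finitely many partial quotients and continue with $a_{m+1}=\lceil e^{Kq_m/3}\rceil$. Take such an $\omega\in B$, any $\theta$, and $E\in I$. We use the argument of \cite{G1}.

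Since $\|A\|\le5e^{K/4}<e^{K/3}$, there is a sequence of denominators $q$ along which $T=A^q(\theta,E)$ satisfies
\[
\|A^q(\theta\pm q\omega,E)-T\|\le Cq\,(5e^{K/4})^q\,\|q\omega\|\to0.
\]
If $\Psi_n\to0$ as $|n|\to\infty$, then $T\Psi_0$, $T^2\Psi_0$ and $T^{-1}\Psi_0$ all tend to $0$. If also $\Psi_0\ne0$, the identity $T+T^{-1}=\operatorname{tr}T$ gives $\operatorname{tr}T\to0$. Then $\Psi_0=(\operatorname{tr}T)T\Psi_0-T^2\Psi_0\to0$, a contradiction. So $I$ contains no eigenvalue, which proves (c) on $I$.

\section{Absolutely continuous spectrum at small energies}
In (a) and (b) we may assume $\beta(\omega)=0$, and in (c) we have $\beta(\omega)=K/3<h/80$. So the following proposition completes the proof of Theorem \ref{main}. For the frequencies it does not cover, $\epsilon_0$ may be chosen arbitrarily.

\begin{prop}\label{ac}
If $\beta(\omega)<h/80$, there is $s=s(\omega,K,h,\|f\|_h)>0$ such that, for every $\theta$, the spectrum of $H_\theta$ in $[0,s^2]$ is purely absolutely continuous.
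\end{prop}

We then take $\epsilon_0=\min(s^2,\epsilon/2)$. Put
\[
b=h/40,\qquad\sigma=6h=240b,\qquad r=\min(b,1)/100.
\]
Since $b>2\beta(\omega)$, Lemma \ref{orbit} applies, and
\begin{equation}\label{div}
|1-te(k\omega)|\ge2\|k\omega\|\ge ce^{-b|k|/2}\qquad(k\ne0,\ 0\le t\le1).
\end{equation}

We start from Bjerkl\"ov's positive solution at $E=0$ \cite{Bj}. By \eqref{div}, the equation $g(\theta+\omega)-g(\theta)=Kf(\theta+\omega)$ has a real solution of mean zero, holomorphic and bounded in $|\Im z|\le0.99h$. Then $p=e^g$ satisfies $Vp=p(\cdot+\omega)+p(\cdot-\omega)$. A bounded positive solution forces $\min\Sigma=0$. Also $\max\Sigma\in[\max V,\max V+2]$ is interior to $I$. So both intervals in Theorem \ref{main} carry spectrum.

Write $p_n=p(\theta+n\omega)$. In the variables $Y_n=\big(u_n/p_n,\ (p_{n-1}u_n-p_nu_{n-1})/s\big)^T$, the equation $H_\theta u=Eu$ becomes $Y_{n+1}=M(\theta+n\omega)Y_n$, where
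\[
M(\theta)=\begin{pmatrix}1&s/(p(\theta)p(\theta+\omega))\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-Ep(\theta)^2/s&1\end{pmatrix}.
\]
From now on all energies lie in the complex disc $|E|\le2s^2$, so that $M=1+O(s)$ in the strip. Fix $s$ so small that the Fourier coefficients satisfy
\begin{equation}\label{small}
\sum_k\|\widehat{(M-1)}(k)\|\,e^{\sigma|k|}\le r^2 .
\end{equation}

On $\ell^\infty(\Z,\C^2)$ define
\[
(U_Ev)(k)=e(-k\omega)\sum_j\widehat M(k-j)v(j).
\]
A \emph{wave} at energy $E$ is a pair $(\zeta,v)$ with $U_Ev=\zeta v$ and $0<\|v\|_\infty\le1$. It is \emph{normalized} if $|v(0)|=1$. When $v$ is summable, the equation says that $\Phi(\theta)=\sum_kv(k)e(k\theta)$ satisfies
\begin{equation}\label{bloch}
M(\theta)\Phi(\theta)=\zeta\,\Phi(\theta+\omega),
\end{equation}
and then $\Phi$ has no zeros, by minimality of the rotation. By \eqref{small}, $U_E$ is within $r^2$ of an invertible isometry, so its spectrum lies in $\big||\zeta|-1\big|\le r^2$. Each translate $(\zeta e(m\omega),v(\cdot+m))$ of a wave is a wave.

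We say that $\zeta$ and $\zeta'$ \emph{resonate} at scale $N$ if $|\zeta-\zeta'e(m\omega)|\le e^{-\sigma N/5}$ for some $|m|\le6N$. By \eqref{div}, for any wave and large $N$,
\begin{equation}\label{self}
\zeta\text{ and }\zeta e(k\omega)\text{ do not resonate if }6N<|k|\le25N .
\end{equation}
The key step is the following lemma.

\begin{lem}\label{three}
There is $N_0$ with the following property. Let $N\ge N_0$, and let $(\zeta_i,v_i)$, $i=1,2,3$, be waves at energies $E_i$ with $|E_i-E_1|\le e^{-\sigma N}$ and $|v_i(0)|\ge e^{-\sigma N/2}$. Then two of the $\zeta_i$ resonate at scale $N$.
\end{lem}
\begin{proof}
Let $T$ be the restriction of $U_{E_1}$ to $|k|\le4N$, viewed as a matrix of $2\times2$ blocks, and let $T_0$ be multiplication by $e(-k\omega)$ there. The polynomial $D(\zeta)=\det(\zeta-T)$ is monic of degree $16N+2$.

In the submultiplicative norm $\sup_k\sum_j\|X(k,j)\|e^{\sigma|k-j|}$, the matrix $T-T_0$ has norm at most $r^2$. For $|\zeta|=1+r$, the Neumann series and equidistribution of $k\omega$ therefore give
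\[
\|(\zeta-T)^{-1}(k,j)\|\le\frac2re^{-\sigma|k-j|},\qquad
|D(\zeta)|\le(1+r)^{16N+2}\prod_{|k|\le4N}|\zeta-e(k\omega)|^2\le e^{32rN+o(N)}.
\]
So the blocks of the adjugate of $\zeta-T$ are bounded by $e^{bN-\sigma|k-j|}$. They are polynomials in $\zeta$, so by the maximum principle this bound holds for all $|\zeta|\le1+r$.

Let $(\zeta,v)$ be any wave at $E_i$. If we restrict $v$ to $|k|\le4N$ and apply $\zeta-T$, the entry at $j$ is at most $e^{-\sigma(4N-|j|)}+Ce^{-\sigma N}$. Multiplying by the adjugate gives
\[
|D(\zeta)|\,|v(m)|\le e^{(2b-\sigma)N}\qquad(|m|\le3N).
\]
Apply this to the translates of $(\zeta_i,v_i)$. We obtain $|D(\xi)|\le e^{(2b-\sigma/2)N}=e^{-118bN}$ at the $18N+3$ nodes $\xi=\zeta_ie(m\omega)$, where $i=1,2,3$ and $|m|\le3N$.

Suppose that no two $\zeta_i$ resonate. Then the nodes are distinct. Lemma \ref{orbit}, applied to each of the three orbits, gives for every node $\xi$
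\[
\prod_{\xi'\ne\xi}|\xi-\xi'|\ge e^{-19bN}e^{-2\sigma N/5}=e^{-115bN}.
\]
Lagrange's formula for the leading coefficient of $\zeta^{2N}D(\zeta)$ now yields
\[
1=\Big|\sum_\xi\frac{\xi^{2N}D(\xi)}{\prod_{\xi'\ne\xi}(\xi-\xi')}\Big|\le(18N+3)(1+r^2)^{2N}e^{-3bN},
\]
which is false for large $N$.
\end{proof}

\begin{lem}\label{waves}
At each energy there are normalized waves $(\zeta_\pm,v_\pm)$ with $|\zeta_\pm|=e^{\pm L}$, where $L=L(E)$. If $L>0$, then $E\notin\Sigma$ and $|v_\pm(k)|\le CL^{-1/6}e^{-b|k|}$, with $C$ independent of $E$.
\end{lem}
\begin{proof}
For $x\in\C^2$, the operator $U_E$ maps $(e(-k\theta)x)_k$ to $(e(-k(\theta+\omega))M(\theta)x)_k$. So $U_E$ and $U_E^{-1}$ have spectral radius at least $e^L$. Points of largest and of smallest modulus in the spectrum of $U_E$ are boundary points, hence approximate eigenvalues. Translate the approximate unit eigenvectors so that their entries at $0$ have norm tending to $1$, and pass to a pointwise limit. This gives normalized waves with $|\zeta_+|\ge e^L$ and $|\zeta_-|\le e^{-L}$.

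Put $\lambda=|\zeta_+|-|\zeta_-|$, so that $L\le\lambda\le1$. If $\lambda=0$ we are done. Otherwise let $|k|$ be large and $N=\lfloor|k|/7\rfloor$. If $|v_+(k)|\ge e^{-\sigma N/2}$, apply Lemma \ref{three} to $v_+$, $v_+(\cdot+k)$ and $v_-$. By \eqref{self}, it gives $\lambda\le e^{-\sigma N/5}$. In either case
\[
|v_+(k)|^6\le|v_+(k)|\le\lambda^{-1}e^{-\sigma N/5}\le C\lambda^{-1}e^{-6b|k|},
\]
and the same holds for $v_-$. We get continuous, nowhere vanishing solutions $\Phi_\pm$ of \eqref{bloch}. They are independent at every point because $|\zeta_+|\ne|\zeta_-|$. As $\det M=1$, it follows that $|\zeta_+\zeta_-|=1$. So the cocycle is uniformly hyperbolic, with $L=\log|\zeta_+|$.
\end{proof}

\begin{lem}\label{holder}
For every $\theta$ and every interval $J\subset[0,s^2]$, we have $\mu_\theta(J)\le C|J|^{2/15}$.
\end{lem}
\begin{proof}
It suffices to bound $\mu_\theta([E-\eta,E+\eta])$ for $E\in\Sigma\cap[0,s^2]$ and $\eta=e^{-\sigma N}$ with $N$ large. Put $L=L(E+i\eta)>0$. Lemma \ref{waves} gives one wave at $E$ and two at $E+i\eta$, with $|\zeta|$ equal to $1$, $e^{L}$ and $e^{-L}$. By Lemma \ref{three}, $L\le2\eta^{1/5}$.

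Let $\Phi=\Phi_-$ at the energy $E+i\eta$, and let $c_k$ be the Fourier coefficients of $|\Phi|^2$. Then $c_0\ge1$ and $\sum_k|c_k|e^{b|k|/2}\le CL^{-1/3}$. By \eqref{div}, for all $x\in\T$,
\[
\sum_{n\ge0}e^{-2nL}|\Phi(x+n\omega)|^2=\sum_k\frac{c_ke(kx)}{1-e^{-2L}e(k\omega)}\ge\frac1{2L}-CL^{-1/3}\ge cL^{-2/3}|\Phi(x)|^2 .
\]
For $n\ge0$, the sequence $G_n=G_n(\theta,E+i\eta)$ is a solution decaying at $+\infty$. So for $n\ge1$, the norm of $(G_n,G_{n-1})$ is comparable to a fixed multiple of $e^{-nL}|\Phi(\theta+n\omega)|$. Therefore
\[
|G_0|\ge\Im G_0=\eta\sum_n|G_n|^2\ge c\eta L^{-2/3}|G_0|^2 .
\]
We conclude that $\mu_\theta([E-\eta,E+\eta])\le2\eta|G_0|\le CL^{2/3}\le C\eta^{2/15}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ac}]
Let $E\in\Sigma\cap[0,s^2]$ be such that $H_\theta u=Eu$ has an unbounded solution. By Lemma \ref{waves} there is a normalized wave $(\zeta,v)$ with $|\zeta|=1$. Since $M$ is real, $(\bar\zeta,\overline{v(-\cdot)})$ is also a normalized wave. We claim that for infinitely many $N$,
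\begin{equation}\label{res}
\min_{|m|\le14N}|\zeta^2-e(m\omega)|\le e^{-\sigma N/5}\qquad\text{and}\qquad\max_{15N\le|j|\le17N}|v(j)|<e^{-\sigma N/2}.
\end{equation}

Suppose first that $|v(k)|\ge e^{-\sigma N/2}$, where $N=\lfloor|k|/7\rfloor$, for infinitely many $k$. Apply Lemma \ref{three} to $v$, $v(\cdot+k)$ and the conjugate wave. By \eqref{self}, this gives the first inequality. If the second failed at $j$, then $v$, $v(\cdot+k)$ and $v(\cdot+j)$ would contradict Lemma \ref{three} and \eqref{self}.

In the opposite case, $v$ decays exponentially and the second inequality holds for all large $N$. Now $Y_n=\zeta^n\Phi(\theta+n\omega)$ and its conjugate are bounded solutions, so they must be proportional. By density of the orbit, $\overline\Phi=w\Phi$ for a continuous unimodular function $w$ with $w(\cdot+\omega)=\zeta^2w$. Hence $\zeta^2=e(m\omega)$ for some $m$. This proves the claim.

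Assume \eqref{res}, and let $\xi$ be the square root of $e(m\omega)$ nearest to $\zeta$. Cut $v$ off to $|k|\le16N$. Each term $\widehat M(k-j)v(j)$ that crosses the cut has $15N\le|j|\le17N$ or $|k-j|\ge N$. So the resulting trigonometric polynomial satisfies \eqref{bloch}, with $\xi$ in place of $\zeta$, up to an error $O(e^{-bN})$ in $L^2(\T)$. Its $L^2$ norm is at least $1$.

Let $\varphi$ be $p$ times its first component. Undoing the change of variables, we find
\[
\|\varphi\|_2\ge c,\qquad\|(\widehat H_\xi-E)\varphi\|_2\le Ce^{-bN},\qquad\text{where }\ \widehat H_\xi\varphi=-\xi\varphi(\cdot+\omega)-\bar\xi\varphi(\cdot-\omega)+V\varphi .
\]
The operator $\widehat H_\xi$ is self-adjoint on $L^2(\T)$. So $E$ is within $Ce^{-bN}$ of an eigenvalue of its compression to the span of the functions $p(\theta)e(k\theta)$, $|k|\le16N$. This space has dimension $32N+1$ and does not depend on $E$, and there are $O(N)$ choices of $\xi$.

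Thus the energies satisfying \eqref{res} at scale $N$ are covered by $O(N^2)$ intervals of length $Ce^{-bN}$. By Lemma \ref{holder}, their $\mu_\theta$-measures are summable in $N$. By the Borel--Cantelli lemma, all solutions are bounded for $\mu_\theta$-a.e.\ $E\in[0,s^2]$. Hence $\mu_\theta$ is absolutely continuous on $[0,s^2]$, for every $\theta$. The spectral measure of $\delta_n$ is $\mu_{\theta+n\omega}$, so the proof is complete.
\end{proof}

\begin{thebibliography}{GJY}
\small
\bibitem[A1]{A1} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. 215 (2015), 1--54.
\bibitem[A2]{A2} A. Avila, The absolutely continuous spectrum of the almost Mathieu operator, arXiv:0810.2965.
\bibitem[A3]{A3} A. Avila, Almost reducibility and absolute continuity I, arXiv:1006.0704.
\bibitem[AJ1]{AJ1} A. Avila, S. Jitomirskaya, The Ten Martini Problem, Ann. of Math. 170 (2009), 303--342.
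\bibitem[AJ2]{AJ2} A. Avila, S. Jitomirskaya, Almost localization and almost reducibility, J. Eur. Math. Soc. 12 (2010), 93--131.
\bibitem[Bj]{Bj} K. Bjerkl\"ov, Explicit examples of arbitrarily large analytic ergodic potentials with zero Lyapunov exponent, Geom. Funct. Anal. 16 (2006), 1183--1200.
\bibitem[BK]{BK} K. Bjerkl\"ov, R. Krikorian, Coexistence of ac and pp spectrum for kicked quasi-periodic potentials, arXiv:1901.04418.
\bibitem[Bo]{Bo} J. Bourgain, On the spectrum of lattice Schr\"odinger operators with deterministic potential, I and II, J. Anal. Math. 87 and 88 (2002).
\bibitem[BG]{BG} J. Bourgain, M. Goldstein, On nonperturbative localization with quasi-periodic potential, Ann. of Math. 152 (2000), 835--879.
\bibitem[BJ]{BJ} J. Bourgain, S. Jitomirskaya, Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential, J. Stat. Phys. 108 (2002), 1203--1218.
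\bibitem[DF]{DF} D. Damanik, J. Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators I. General Theory}, Amer. Math. Soc., 2022.
\bibitem[FK]{FK} A. Fedotov, F. Klopp, Anderson transitions for a family of almost periodic Schr\"odinger equations in the adiabatic case, Comm. Math. Phys. 227 (2002), 1--92.
\bibitem[GJ]{GJ} L. Ge, S. Jitomirskaya, Supercritical Anderson localization for Diophantine frequencies, arXiv:2612.25132.
\bibitem[GJY]{GJY} L. Ge, S. Jitomirskaya, J. You, The supercritical Ten Martini Problem, arXiv:2611.13068.
\bibitem[GS]{GS} M. Goldstein, W. Schlag, On resonances and the formation of gaps in the spectrum of quasi-periodic Schr\"odinger equations, Ann. of Math. 173 (2011), 337--475.
\bibitem[G1]{G1} A. Y. Gordon, The point spectrum of the one-dimensional Schr\"odinger operator, Uspekhi Mat. Nauk 31 (1976), 257--258.
\bibitem[G2]{G2} A. Y. Gordon, A spectral alternative for continuous families of self-adjoint operators, J. Spectr. Theory 3 (2013), 129--145.
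\bibitem[HSY]{HSY} R. Han, W. Schlag, F. Yang, Cantor spectrum at a fixed Diophantine frequency, arXiv:2611.31904.
\bibitem[Ho]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem[J]{J} S. Jitomirskaya, Metal-insulator transition for the almost Mathieu operator, Ann. of Math. 150 (1999), 1159--1175.
\bibitem[LS]{LS} Y. Last, B. Simon, Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators, Invent. Math. 135 (1999), 329--367.
\bibitem[Le]{Le} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.
\bibitem[LY]{LY} W. Liu, X. Yuan, H\"older continuity of the spectral measures for one-dimensional Schr\"odinger operator in exponential regime, arXiv:1311.0669.
\bibitem[Mi]{Mi} J. Milnor, On the Betti numbers of real varieties, Proc. Amer. Math. Soc. 15 (1964), 275--280.
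\bibitem[Si]{Si} B. Simon, Bounded eigenfunctions and absolutely continuous spectra for one-dimensional Schr\"odinger operators, Proc. Amer. Math. Soc. 124 (1996), 3361--3369.
\bibitem[SS]{SS} E. Sorets, T. Spencer, Positive Lyapunov exponents for Schr\"odinger operators with quasi-periodic potentials, Comm. Math. Phys. 142 (1991), 543--566.
\bibitem[Z]{Z} S. Zhang, Mixed spectral types for the one frequency discrete quasi-periodic Schr\"odinger operator, arXiv:1508.02787.
\end{thebibliography}
\end{document}
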